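\documentclass[11pt]{article}
\usepackage{geometry,amssymb,latexsym,amsmath,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{tikz}

\newcommand{\qed}{\hfill ~$\square$\bigskip}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\F}{{\cal F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}

\begin{document}

\title{A Short Proof that the Game Domination Problem\\ is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bre\v{s}ar, Dorbec, Klav\v{z}ar, Ko\v{s}mrlj and Renault proved that the
problem of deciding whether the game domination number of a graph is at most
a given integer is log-complete in PSPACE. We give a short proof of this
theorem. The graph in our reduction consists of two cliques and some pendant
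vertices. Each variable is represented by a path on three vertices, and a
single count takes the place of the case analysis.
\end{abstract}

\medskip\noindent
{\bf AMS Subj. Class:} 05C57, 68Q15, 05C69

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a graph. A vertex $v$ {\em dominates} itself and its neighbors, and
$N[v]$ stands for the set of these vertices. For $D\subseteq V(G)$ we write
$N[D]=\cup_{v\in D}N[v]$.

In the {\em domination game} of Bre\v{s}ar, Klav\v{z}ar and
Rall~\cite{brklra-2010}, Dominator and Staller alternately play vertices of
$G$. A move is legal if it dominates a vertex that no earlier move dominates,
and play continues until every vertex is dominated. Dominator tries to minimize
the number of moves and Staller tries to maximize it. The length of the game
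under optimal play is the {\em game domination number} $\gamma_g(G)$ if
Dominator starts, and is denoted by $\gamma_g'(G)$ if Staller starts. An account
of the game and its variants can be found in the book~\cite{book-2021}.

The complexity of the game was determined by Bre\v{s}ar, Dorbec, Klav\v{z}ar,
Ko\v{s}mrlj and Renault~\cite{bdkkr-2016}. They showed that deciding whether
$\gamma_g(G)\le m$ is log-complete in PSPACE, that is, PSPACE-complete under
reductions that use logarithmic working space. Their proof starts from
Schaefer's game POS-CNF~\cite{ts-78} and represents each variable by a widget on
nine vertices, two of which are declared dominated in advance. The strategies of
the players are described case by case, and a second construction, with its own
analysis, then removes the predominated vertices. Reductions from POS-CNF were
later found for the total domination game~\cite{brhe-2017} and the connected
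domination game~\cite{irsic-2024}. The version in which the last player to move
wins is also PSPACE-complete~\cite{bmms-2025}. To our knowledge, no simpler proof
of the theorem of~\cite{bdkkr-2016} has appeared.

In this paper we give such a proof. From~\cite{bdkkr-2016} we keep the choice of
POS-CNF, the clique that represents the clauses, and the division of the argument
into one lemma for each player. As explained there, the large widget is meant to
stop Staller from returning to a FALSE variable and gaining a move by dominating
one of its clauses. Our main point is that there is no need to stop her. If the
widget is a path on three vertices, the turns she spends on such a move let
Dominator save a move elsewhere. (Moves are also balanced between different
gadgets in~\cite{irsic-2024}, by another mechanism.) No vertex has to be
predominated, and the only result we use is Schaefer's theorem.

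The reduction and its proof are given in Section~\ref{sec:main}. In
Section~\ref{sec:conclude} we apply the same construction to the Staller-start
game and recall an open question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{PSPACE-completeness of the game domination problem}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We are concerned with the following decision problem.

\begin{center}
\fbox{\parbox{0.85\linewidth}{\noindent
{\sc Game Domination Problem}\\[.8ex]
\begin{tabular}{rl}
{\em Input:} & A graph $G$ and an integer $m$.\\
{\em Question:} & Does $\gamma_{g}(G)\le m$ hold?
\end{tabular}
}}
\end{center}

An instance of POS-CNF consists of variables $X_1,\ldots,X_k$ and a formula
$\F=C_1\wedge\cdots\wedge C_n$, where each clause $C_j$ is a disjunction of
unnegated variables. Two players, beginning with Player~1, alternately choose an
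unset variable until none is left. The variables chosen by Player~1 become TRUE
and those chosen by Player~2 become FALSE. Player~1 wins if $\F$ is satisfied,
and Player~2 wins if it is not. Schaefer~\cite{ts-78} proved that deciding whether
Player~1 has a winning strategy is log-complete in PSPACE.

The next fact is folklore; see for instance~\cite[Section~2.2]{bonnet-2026}.

\begin{observation}
\label{obs:pass}
A player who has a winning strategy for $\F$ still has one if the opponent is
allowed to pass.
\end{observation}

\proof
The player follows the winning strategy in an imagined game without passes.
Whenever the opponent passes, or chooses a variable already set in the imagined
game, the player imagines that an arbitrary unset variable was chosen instead. A
variable that is unset in the imagined game is then unset in the real one, so the
player's moves can be copied to the real game. When the imagined game ends, the
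player holds a variable of every clause (Player~1) or all variables of some
clause (Player~2), and the remaining real moves do not matter.
\qed

In particular, adding a variable that occurs in no clause does not change the
winner, who can leave that variable for last and regard the opponent's choice of
it as a pass. We may therefore assume that $k$ is even.

The graph $G_\F$ is built from $k+1$ disjoint paths $a_ix_ib_i$, $0\le i\le k$,
and $n$ {\em clause vertices} $c_1,\ldots,c_n$. We turn each of the sets
$$R=\{x_0,x_1,\ldots,x_k\}\qquad\mbox{and}\qquad Q=\{a_0,c_1,\ldots,c_n\}$$
into a clique, and we join $x_i$ to $c_j$ whenever $X_i$ occurs in $C_j$. Note
that the path with index $0$ represents no variable. An example is drawn in
Fig.~\ref{fig:example}.

\begin{figure}[htb!]
\begin{center}
\begin{tikzpicture}
[thick,vertex/.style={circle,draw,inner sep=0pt,minimum size=1.8mm,fill=white}]
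\draw[thin,rounded corners,fill=black!8] (-0.6,-0.35) rectangle (8.9,0.35);
\draw[thin,rounded corners,fill=black!8] (-0.6,-2.15) rectangle (8.9,-1.45);
\node at (-1,0) {$R$};
\node at (-1,-1.8) {$Q$};
\foreach \i in {0,1,2,3,4}{
  \node[vertex,label=right:{$x_{\i}$}] (x\i) at (2*\i,0) {};
}
\foreach \i in {1,2,3,4}{
  \node[vertex,label=above:{$a_{\i}$}] (a\i) at (2*\i-0.45,1.1) {};
  \node[vertex,label=above:{$b_{\i}$}] (b\i) at (2*\i+0.45,1.1) {};
  \draw (a\i)--(x\i)--(b\i);
}
\node[vertex,label=above:{$b_0$}] (b0) at (0,1.1) {};
\node[vertex,label=right:{$a_0$}] (a0) at (0,-1.8) {};
\draw (a0)--(x0)--(b0);
\foreach \j in {1,2,3}{
  \node[vertex,label=right:{$c_{\j}$}] (c\j) at (2*\j+1,-1.8) {};
}
\draw (x1)--(c1)--(x2)--(c2)--(x3)--(c3)--(x4);
\end{tikzpicture}
\end{center}
\caption{The graph $G_\F$ for
$\F=(X_1\vee X_2)\wedge(X_2\vee X_3)\wedge(X_3\vee X_4)$. The edges inside the
cliques $R$ and $Q$ are omitted.}
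\label{fig:example}
\end{figure}

The vertex set of $G_\F$ is partitioned into $k+1$ {\em cells}
$B_i=N[a_i]\cup N[b_i]$, namely
$$B_0=Q\cup\{x_0,b_0\}\qquad\mbox{and}\qquad
B_i=\{a_i,x_i,b_i\}\quad (1\le i\le k).$$
The first move played in a cell {\em opens} it. As long as $B_i$ is unopened,
$a_i$ and $b_i$ are undominated, so both $x_i$ and $b_i$ are legal moves.

\begin{observation}
\label{obs:cells}
In every game on $G_\F$ the following hold for $0\le i\le k$.
\begin{enumerate}[(i)]
\item The cell $B_i$ receives at least one move, and at least two if it is
opened at a vertex other than $x_i$.
\item If Dominator's first move is in $R$, then $B_i$ receives at most three
moves, and a third move in $B_i$ must dominate a new clause vertex.
\end{enumerate}
\end{observation}

\proof
Only moves in $B_i$ dominate $a_i$ or $b_i$, and only $x_i$ dominates both. This
gives~(i). In~(ii), the clique $R$ is dominated by Dominator's first move. Since
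$Q$ is a clique and $N[Q]\subseteq Q\cup R$, at most one vertex of $Q$ is ever
played. Thus $B_0$, like every other cell, receives at most three moves. Moreover,
any two moves in $B_i$ either include $x_i$, or are $b_i$ and a vertex that
dominates $a_i$; in both cases they dominate $a_i$ and $b_i$. All other vertices
of $N[B_i]$ lie in $R$ or are clause vertices.
\qed

We translate play on $G_\F$ into play on $\F$, in the spirit of the imagination
strategy of~\cite{brklra-2010}. Opening a cell $B_i$ with $i\ge 1$ sets $X_i$
TRUE if it is done by Dominator, and FALSE if it is done by Staller. Every other
move counts as a pass. The game on $\F$ is over exactly when $B_1,\ldots,B_k$ are
all open.

\begin{lemma}
\label{lem:D-win}
If Player 1 has a winning strategy for $\F$, then
$\gamma_g(G_\F)\le \frac{3k}{2}+1$.
\end{lemma}

\proof
As long as there is an unopened cell, Dominator opens a cell $B_i$ by playing
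$x_i$. He chooses $i\ge 1$ according to the strategy of Player~1 from
Observation~\ref{obs:pass}, and he opens $B_0$ only if it is the last unopened
cell. Once all cells are open, he plays arbitrarily. Since Player~1 wins,
\begin{equation}
\label{eq:clauses}
\mbox{as soon as $B_1,\ldots,B_k$ are all open, every clause vertex is dominated.}
\end{equation}

Suppose that Dominator opens $d$ cells, that Staller opens $s$ cells, and that $t$
cells receive three moves. Then $d+s=k+1$. A cell $B_i$ opened by Dominator
receives no further move, because all of $N[B_i]$ is dominated after his move.
Indeed, $N[B_i]=N[x_i]$ for $i\ge 1$, while $N[B_0]$ consists of $N[x_0]$ and the
clause vertices, to which~(\ref{eq:clauses}) applies. By
Observation~\ref{obs:cells}(ii), the game thus has at most $d+2s+t$ moves.

Call a move {\em early} if some cell is still unopened just before it is played.
The early moves of Dominator are his $d$ openings. As he starts, Staller makes at
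most $d$ early moves. Now consider a cell that receives three moves; it was opened
by Staller. The third move dominates a new clause vertex, so it is early
by~(\ref{eq:clauses}). Hence the second move is early too. Neither is an opening,
so both belong to Staller. Together with her $s$ openings, this gives
$s+2t\le d$. Therefore
\begin{equation}
\label{eq:count}
d+2s+t\;=\;\frac{3(d+s)+(s+2t-d)}{2}\;\le\;\frac{3(k+1)}{2}.
\end{equation}
Since $k$ is even, the game has at most $\frac{3k}{2}+1$ moves.
\qed

\begin{lemma}
\label{lem:S-win}
If Player 2 has a winning strategy for $\F$, then
$\gamma_g(G_\F)\ge \frac{3k}{2}+2$.
\end{lemma}

\proof
In each of her first $k/2$ turns, Staller opens a cell $B_i$ with $i\ge 1$ by
playing $b_i$, choosing $i$ according to the strategy of Player~2 from
Observation~\ref{obs:pass}. She can do so because at most $k-1$ moves precede any
of these turns. By Observation~\ref{obs:cells}(i), each of these $k/2$ cells
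receives at least two moves, and each of the $k+1$ cells receives at least one. It
is therefore enough that one more cell receives two moves.

Consider the position after $k+1$ moves, when it is Staller's turn. If some cell
$B_i$ is unopened, she plays $b_i$ and we are done. Otherwise every cell has
received exactly one move, and $B_0$ was opened by Dominator. If he opened it at a
vertex other than $x_0$, we are done as well. So assume that he played $x_0$. The
game on $\F$ is over and Player~2 has won it, so all variables of some clause
$C_j$ are FALSE. For each variable $X_i$ of $C_j$, the only move in $B_i$ so far
is $b_i$. As no vertex of $Q$ has been played, $c_j$ is undominated. Staller plays
$c_j$, which is a second move in $B_0$.
\qed

One of the two players has a winning strategy for $\F$, so the two lemmas combine
as follows.

\begin{corollary}
\label{cor:main}
The inequality $\gamma_g(G_\F)\le\frac{3k}{2}+1$ holds if and only if Player 1
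has a winning strategy for $\F$.
\end{corollary}

\begin{theorem}[\cite{bdkkr-2016}]
\label{t:main}
The {\sc Game Domination Problem} is log-complete in PSPACE.
\end{theorem}

\proof
A game on $G$ has at most $|V(G)|$ moves, so a depth-first search of the game tree
computes $\gamma_g(G)$ in polynomial space. By Corollary~\ref{cor:main}, the map
$\F\mapsto(G_\F,\frac{3k}{2}+1)$ reduces POS-CNF to our problem. Whether two of
the $3k+n+3$ vertices of $G_\F$ are adjacent depends only on their names and, for
a pair $x_i,c_j$, on whether $X_i$ occurs in $C_j$. The map, including the padding
that makes $k$ even, can thus be computed with a constant number of counters and
pointers into the input, that is, in logarithmic space. The result now follows
from Schaefer's theorem.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and open problems}
\label{sec:conclude}
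%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The same construction handles the Staller-start game. Let $\F$ have an even number
$k$ of variables and, following~\cite{bdkkr-2016}, let $\F'$ arise from $\F$ by
inserting a new variable $X_{k+1}$ into every clause. If Player~2 moves first on
$\F'$, she must choose $X_{k+1}$ or lose, and what remains is the game on $\F$. So
the two games have the same winner. The graph $G_{\F'}$ has $k+2$ cells, and
Observations~\ref{obs:pass} and~\ref{obs:cells} hold whichever player starts. If
Player~1 wins, the only change in the proof of Lemma~\ref{lem:D-win} is that
Staller may have $d+1$ early moves. The bound in~(\ref{eq:count}) becomes
$(3(k+2)+1)/2$, whence $\gamma_g'(G_{\F'})\le\frac{3k}{2}+3$. If Player~2 wins,
Staller opens $\frac{k}{2}+1$ cells as in Lemma~\ref{lem:S-win}, and it is her
turn after $k+2$ moves. The same argument yields one more cell with two moves,
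whence $\gamma_g'(G_{\F'})\ge\frac{3k}{2}+4$. Thus deciding whether
$\gamma_g'(G)\le m$ is log-complete in PSPACE too.

The reduction also shows that both problems remain log-complete in PSPACE on
graphs whose vertices of degree at least two can be covered by two cliques. A
graph for which one clique suffices and which is connected is a split graph. The
following question, raised in~\cite{bdkkr-2016}, is not answered by our argument.

\begin{question}
Is the {\sc Game Domination Problem} PSPACE-complete on split graphs?
\end{question}

\end{document}
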